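\documentclass[11pt,onecolumn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathcal{S}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\Neig}{\mathcal{N}}
\newcommand{\onevec}{\vec{1}}
\newcommand{\mstar}{m^{\ast}}
\newcommand{\Blo}{\underline{B}}
\newcommand{\Bup}{\overline{B}}

\begin{document}

\begin{center}
{\bf\LARGE Stochastic Belief Propagation:\\[3pt]
A Short Convergence Proof via One Scalar Recursion}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stochastic belief propagation (SBP), due to Noorshams and Wainwright,
replaces the matrix-vector product in each sum-product update by one
randomly sampled column. Their main theorem concerns models whose
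sum-product map is a Euclidean contraction. It gives almost sure
convergence, mean-squared error bounds for two step size schedules,
and a high probability bound, by three separate arguments. We derive
all of these claims from one scalar recursion. The recursion obeyed by
the mean-squared error is also obeyed, with the same constants, by a
sub-Gaussian parameter of the error, and this follows from a single
use of convexity. The proof is self-contained, and it improves the
dependence on the failure probability $\epsilon$ from
$1/\sqrt{\epsilon}$ to $\log(1/\epsilon)$. The same lemma yields their
theorem for trees, with the constant halved.
\end{abstract}

\section{Introduction}

Many inference problems in signal processing, vision and coding come
down to finding the marginals of a distribution that factors over a
graph. The standard tool is the sum-product or belief propagation (BP)
algorithm (e.g., \cite{KFL01,WJ08}). When each variable has $d$
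states, one BP message costs order $d^2$ operations, which is a serious
obstacle for large $d$. Noorshams and Wainwright~\cite{NW13} observed
that this message is an average of $d$ fixed vectors, and proposed to
sample one of them instead. The resulting algorithm, \emph{stochastic
belief propagation} (SBP), needs order $d$ operations per message. It
has since been extended to continuous variables~\cite{NW13b} and to
generalized BP~\cite{HJN16}.

The main theorem of~\cite{NW13} describes the convergence of SBP when
the BP update is a contraction, and its proof has three strands. Almost
sure convergence is obtained from the Robbins--Monro theorem. The
mean-squared error is bounded by unrolling a recursion and estimating
the resulting products and sums. For concentration, a pathwise
recursion is unrolled, the variance of its martingale term is bounded
by feeding the mean-squared error back in, and Chebyshev's inequality
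is applied. Other routes come from the general theory of stochastic
approximation. Harvey et al.~\cite{HLPR19} develop a recursion for the
moment generating function of the squared error of stochastic gradient
descent. For contractions in arbitrary norms, Chen et al.~\cite{CMZ23}
use exponential supermartingales built from Moreau envelopes. The
recent elementary treatment of Chandak~\cite{Cha26} introduces an
averaged noise sequence and auxiliary iterates, and then bounds the
noise separately in mean square and in probability. These last two
works cover much more general problems than ours, but they are not
aimed at the constants and step sizes of~\cite{NW13}.

In this paper, we give a proof that follows a single number $v_t$, a
sub-Gaussian parameter of the error at time $t$, and shows that
\begin{equation}
\label{EqnRec}
v_{t+1} \;\le\; (1-\mu\lambda_t)\,v_t + K\lambda_t^2 .
\end{equation}
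Here $\lambda_t$ is the step size, and $\mu$ and $K$ are the constants
of~\cite{NW13}, where the same recursion appears for the mean-squared
error. Since $v_t$ controls both the second moment and the tail,
concentration needs no argument of its own. There is no martingale term
to estimate, no auxiliary sequence, and no product to unroll. We obtain
the main theorem in a slightly stronger form (Theorem~\ref{ThmMain}),
and likewise the companion result for trees (Theorem~\ref{ThmTree}).

The tools are classical. Our one probabilistic lemma is the Euclidean
case of Pinelis's estimate for the hyperbolic cosine of the norm of a
martingale~\cite{Pin94}, phrased in terms of a sub-Gaussian
norm~\cite{BK00}. We prove it by applying Hoeffding's chord
argument~\cite{Hoe63} to the squared norm. Closest in method are
Altschuler and Talwar~\cite{AT22} and Liu et al.~\cite{LJC24}, who pass
a rotation-invariant moment generating function through alternating
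contraction and noise steps; in dimension one, their function is the
hyperbolic cosine. Mayo~\cite[Appendix B.2]{May26} also notes that
Pinelis's argument tolerates predictable contractions. Our contribution
is the reduction of the whole theorem, with its constants, to the
recursion~\eqref{EqnRec}.

Section~\ref{SecBack} fixes notation, and Section~\ref{SecResults}
describes the algorithm and states the theorems. The proofs are in
Section~\ref{SecProofs}. The appendices contain a deterministic lemma
about trees and a discussion of the hypotheses.

\section{Background}
\label{SecBack}

\subsection{Graphical Models}

Let $\mathcal{G}=(\mathcal{V},\mathcal{E})$ be a finite graph with at
least one edge, and let $\Neig(u)$ be the set of neighbors of node $u$.
A \emph{pairwise Markov random field} on $\mathcal{G}$ is a
distribution on $\{1,\dots,d\}^{\mathcal{V}}$ proportional to
$\prod_{u}\psi_u(x_u)\prod_{(u,v)\in\mathcal{E}}\psi_{uv}(x_u,x_v)$,
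where all potentials are strictly positive. We write
$\psi_{vu}(i,j)=\psi_{uv}(j,i)$.

\subsection{Sum-product Algorithm}

BP keeps a message $m_{uv}\in\R^d$ on each directed edge $(u\to v)$.
Together these form a vector $m\in\R^D$, where $D=2|\mathcal{E}|d$. Set
\[
\beta_{uv}(j) := \sum_{i=1}^d\psi_{uv}(j,i)\,\psi_u(j),
\qquad
\Gamma_{uv}(i,j) := \frac{\psi_{uv}(j,i)\,\psi_u(j)}{\beta_{uv}(j)},
\]
so that each column $\Gamma_{uv}(:,j)$ is a probability vector. For $m$
with positive entries, the normalized BP update $F$ is given by
\begin{equation}
\label{EqnBP}
F_{uv}(m) = \sum_{j=1}^d p_{uv}(j;m)\,\Gamma_{uv}(:,j),
\qquad
p_{uv}(j;m) \;\propto\; \beta_{uv}(j)
\prod_{w\in\Neig(u)\setminus\{v\}} m_{wu}(j),
\end{equation}
where $p_{uv}(\cdot\,;m)$ sums to one. Let $\Blo_{uv}(i)>0$ and
$\Bup_{uv}(i)$ be the smallest and largest entries in row $i$ of
$\Gamma_{uv}$, and define
\[
\Ball := \Big\{ m\in\R^D \;\Big|\; \sum_{i} m_{uv}(i)=1
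\text{ and } \Blo_{uv}(i)\le m_{uv}(i)\le \Bup_{uv}(i)
\text{ for all } (u\to v) \text{ and } i \Big\}.
\]
This set is compact and convex. It contains every vector formed by
choosing one column of $\Gamma_{uv}$ for each directed edge. Hence it
contains every value of $F$, and in particular every fixed point.

\section{Algorithm and Main Results}
\label{SecResults}

\subsection{Stochastic Belief Propagation}

Fix a vector $m^0$ with positive entries and deterministic step sizes
$\lambda_t>0$. At iteration $t=0,1,\dots$, each directed edge draws an
index $J$ from $p_{uv}(\cdot\,;m^t)$ and sets
$\nu^{t+1}_{uv}:=\Gamma_{uv}(:,J)$. The messages are then updated by
\begin{equation}
\label{EqnSBP}
m^{t+1} = (1-\lambda_t)\,m^t+\lambda_t\,\nu^{t+1}.
\end{equation}
Writing $\Filt^t$ for the history up to time $t$, we use only two facts
about the samples:
\begin{equation}
\label{EqnFacts}
\nu^{t+1}\in\Ball
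\qquad\text{and}\qquad
\E[\nu^{t+1}\mid\Filt^t]=F(m^t).
\end{equation}
The algorithm in~\cite{NW13} does not allow steps larger than one,
although the schedules in its main theorem begin above one when $\mu$
is small. To cover every $\mu$, we agree that \emph{a step
$\lambda_t>1$ is executed as a step of size one}. Thus the iterates
never leave $\Ball$ once they have entered it.

\subsection{Main Theoretical Results}

Throughout, $\|\cdot\|$ is the Euclidean norm and $\onevec$ is the
all-one vector. The absolute value $|x|$ and the order $\preceq$ act
entry by entry.

\subsubsection{Guarantees for Tree-structured Graphs}

\begin{theorem}[Trees]
\label{ThmTree}
Let $\mathcal{G}$ be a tree of diameter $r$, and run SBP with
$\lambda_t=1/(t+1)$.
\begin{enumerate}[(a)]
\item BP has a unique fixed point $\mstar$, and $m^t\to\mstar$ almost
surely.
\item There is a nonnegative matrix $A\in\R^{D\times D}$ with $A^r=0$
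such that
\[
\E\,|m^t-\mstar| \;\preceq\; 2\,(I-2A)^{-1}\,\frac{\onevec}{\sqrt t}
\qquad\text{for all } t\ge1.
\]
\end{enumerate}
\end{theorem}

\paragraph{Remarks:} This is Theorem 1 of~\cite{NW13}, with the same
matrix $A$ and with the constant $2$ in place of $4$.

\subsubsection{Guarantees for General Graphs}

On a general graph, we assume that for some $0<\mu<2$,
\begin{equation}
\label{EqnContract}
\|F(m)-F(m')\|\le\Big(1-\frac{\mu}{2}\Big)\|m-m'\|
\qquad\text{for all } m,m'\in\Ball.
\end{equation}
The bounds involve the constant
\[
K := 4\,\frac{\sum_{(u\to v)}\max_i\Bup_{uv}(i)}
{\sum_{(u\to v)}\min_i\Blo_{uv}(i)}.
\]

\begin{theorem}[General graphs]
\label{ThmMain}
Assume condition~\eqref{EqnContract}, and let $m^0\in\Ball$. Then BP
has a unique fixed point $\mstar$, and the normalized error
$\Delta^t:=(m^t-\mstar)/\|\mstar\|$ has the following properties.
\begin{enumerate}[(a)]
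\item If $\sum_t\lambda_t=\infty$ and $\sum_t\lambda_t^2<\infty$, then
$\Delta^t\to0$ almost surely.
\item If $\lambda_t=\alpha/(\mu(t+2))$ with $1<\alpha<2$, then for all
$t\ge1$,
\[
\E\|\Delta^t\|^2\;\le\; b_t:=
\frac{K\alpha^2}{\mu^2(\alpha-1)}\cdot\frac1{t+1}.
\]
\item If $\lambda_t=1/(\mu(t+1))$, then for all $t\ge1$,
\[
\E\|\Delta^t\|^2\;\le\; b_t:=\frac{K}{\mu^2}\cdot\frac{1+\log t}{t}.
\]
\end{enumerate}
Moreover, in both (b) and (c), for every $t\ge1$ and $0<\epsilon<1$,
\begin{equation}
\label{EqnTail}
\|\Delta^t\|^2\le 2\log(2/\epsilon)\;b_t
\qquad\text{with probability at least } 1-\epsilon.
\end{equation}
\end{theorem}

\paragraph{Remarks:} This statement implies Theorem 2 of~\cite{NW13}
part by part. There, part (a) is stated for
$\lambda_t=\mathcal{O}(1/t)$ and proved under the two summability
conditions above. The bound in part (b) is
\begin{equation}
\label{EqnOldB}
\E\|\Delta^t\|^2\le\Big(\frac32\Big)^{\alpha}
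\frac{K\alpha^2}{\mu^2(\alpha-1)}\cdot\frac1t
+\|\Delta^0\|^2\Big(\frac2t\Big)^{\alpha},
\end{equation}
whose right side exceeds our $b_t$. The mean bound in part (c) is the
same as ours. The high probability bound is given for part (c) only,
with the factor $1+8/\sqrt\epsilon$. Our factor is smaller, since
$2\log(2/\epsilon)=4\log\sqrt{2/\epsilon}\le4\sqrt{2/\epsilon}$.

The proof in~\cite{NW13} takes $m^t\in\Ball$ for all $t\ge0$, and our
conventions on $m^0$ and on large steps make this explicit.
Appendix~\ref{AppHyp} shows that neither convention can simply be
dropped. It also shows that part (a) and the bound~\eqref{EqnOldB}
persist for starting points outside $\Ball$.

\section{Proofs}
\label{SecProofs}

Both proofs measure errors in the same way. For a bounded random vector
$Z$, let $\sigma(Z)$ be the least $s\ge0$ such that
\[
\E\cosh(\theta\|Z\|)\le\exp(\theta^2s^2/2)
\qquad\text{for all }\theta>0.
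\]
Since $\cosh x\le\exp(x^2/2)$, we have $\sigma(Z)\le c$ whenever
$\|Z\|\le c$. Directly from the definition,
$\sigma(W)\le\rho\,\sigma(Z)$ whenever $\|W\|\le\rho\|Z\|$ for a
constant $\rho\ge0$.

\begin{lemma}
\label{LemSigma}
Let $Z$ be a bounded random vector.
\begin{enumerate}[(a)]
\item We have $\E\|Z\|^2\le\sigma(Z)^2$, and
$\Prob\big[\|Z\|^2>2\log(2/\epsilon)\,\sigma(Z)^2\big]\le\epsilon$ for
$0<\epsilon<1$.
\item If $\E[Y\mid Z]=0$ and $\|Y\|\le c$, then
$\sigma(Z+Y)^2\le\sigma(Z)^2+c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s=\sigma(Z)$. The first claim follows by letting
$\theta\to0$ in $1+\theta^2\E\|Z\|^2/2\le\exp(\theta^2s^2/2)$. In
particular, $Z=0$ if $s=0$. If $s>0$, then Markov's inequality with
$\theta=x/s^2$ gives
\[
\Prob[\|Z\|>x]\le\frac{\exp(\theta^2s^2/2)}{\cosh(\theta x)}
\le2\exp\Big(-\frac{x^2}{2s^2}\Big)
\qquad\text{for all } x>0.
\]

(b) The function
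$f(y)=\cosh(\theta\sqrt y)=\sum_k\theta^{2k}y^k/(2k)!$ is increasing
and convex on $[0,\infty)$. Condition on $Z$, and put $z=\|Z\|$. Then
\[
\|Z+Y\|^2\;\le\; U:=z^2+c^2+2\langle Z,Y\rangle .
\]
The variable $U$ lies in the interval $[(z-c)^2,(z+c)^2]$, and its
conditional mean is the midpoint. Bounding $f$ by its chord over this
interval, we get
\[
\E\big[\cosh(\theta\|Z+Y\|)\mid Z\big]
\le\frac{\cosh(\theta(z-c))+\cosh(\theta(z+c))}{2}
=\cosh(\theta z)\cosh(\theta c).
\]
Now take expectations, and use
$\cosh(\theta c)\le\exp(\theta^2c^2/2)$.
\end{proof}

The next two subsections are independent of each other.

\subsection{Proof of Theorem~\ref{ThmTree}}

We use the following deterministic fact. It is Lemma 1 of~\cite{NW13},
and we reproduce its argument in Appendix~\ref{AppTree}.

\begin{lemma}
\label{LemTree}
On a tree of diameter $r$, the map $F$ has a unique fixed point
$\mstar$. Moreover, there is a nonnegative matrix $A$ with $A^r=0$ such
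that $|F(m)-F(m')|\preceq A\,|m-m'|$ for all $m,m'\in\Ball$.
\end{lemma}

We also need the triangle inequality
$\sigma(Z+W)\le\sigma(Z)+\sigma(W)$. It is trivial if $a=\sigma(Z)$ or
$b=\sigma(W)$ is zero. Otherwise, convexity gives
\[
\cosh(\theta\|Z+W\|)\le
\frac{a}{a+b}\cosh\Big(\frac{\theta(a+b)}{a}\|Z\|\Big)
+\frac{b}{a+b}\cosh\Big(\frac{\theta(a+b)}{b}\|W\|\Big),
\]
and each hyperbolic cosine on the right has mean at most
$\exp(\theta^2(a+b)^2/2)$.

With $\lambda_t=1/(t+1)$, we have
$m^t=(\nu^1+\dots+\nu^t)/t\in\Ball$ for $t\ge1$. The vectors
$Y^s:=\nu^s-F(m^{s-1})$ are martingale differences with entries in
$[-1,1]$, and Lemma~\ref{LemTree} gives
\[
t\,|m^t-\mstar|
=\Big|\sum_{s=1}^tY^s+\sum_{s=0}^{t-1}\big(F(m^s)-F(\mstar)\big)\Big|
\;\preceq\;\Big|\sum_{s=1}^tY^s\Big|+\onevec
+A\sum_{s=1}^{t-1}|m^s-\mstar|.
\]
Let $w^t\in\R^D$ have entries $w^t(k):=\sigma(m^t(k)-\mstar(k))$. By
Lemma~\ref{LemSigma}(b), each entry of $\sum_{s\le t}Y^s$ has $\sigma$
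at most $\sqrt t$. Applying $\sigma$ entry by entry therefore yields
\[
t\,w^t\;\preceq\;2\sqrt t\;\onevec+A\sum_{s=1}^{t-1}w^s.
\]
The vector $w:=2(I-2A)^{-1}\onevec=2\sum_{\ell<r}(2A)^\ell\onevec$ is
nonnegative and satisfies $w=2(\onevec+Aw)$. If
$w^s\preceq w/\sqrt s$ for $1\le s<t$, then the bound
$\sum_{s<t}1/\sqrt s\le2\sqrt t$ gives
$t\,w^t\preceq2\sqrt t\,(\onevec+Aw)=\sqrt t\,w$. By induction,
$w^t\preceq w/\sqrt t$ for all $t\ge1$.

Part (b) now follows from the moment bound in Lemma~\ref{LemSigma}(a).
Part (a) follows from the tail bound with $\epsilon=1/t^2$ and the
Borel--Cantelli lemma. \qed

\subsection{Proof of Theorem~\ref{ThmMain}}

The map $F$ is a contraction of the closed set $\Ball$ into itself, so
Banach's theorem gives the unique fixed point $\mstar$. For
$m\in\Ball$, the number $\|m_{uv}\|^2$ is a weighted average of the
entries of $m_{uv}$, so it lies between $\min_i\Blo_{uv}(i)$ and
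$\max_i\Bup_{uv}(i)$. Since messages are nonnegative, it follows that
\begin{equation}
\label{EqnDiam}
\|m-m'\|^2\le\|m\|^2+\|m'\|^2\le\frac K2\,\|\mstar\|^2
\qquad\text{for all } m,m'\in\Ball.
\end{equation}
Set $v_t:=\sigma(\Delta^t)^2$. By~\eqref{EqnDiam}, we have
$v_t\le K/2$ for all $t$.

\subsubsection{The Recursion}

Suppose that $\lambda_t\le1$. Then $\Delta^{t+1}=Z+\lambda_tY$, where
\[
Z:=(1-\lambda_t)\Delta^t
+\lambda_t\frac{F(m^t)-F(\mstar)}{\|\mstar\|},
\qquad
Y:=\frac{\nu^{t+1}-F(m^t)}{\|\mstar\|}.
\]
The vector $Z$ is $\Filt^t$-measurable, and
$\|Z\|\le(1-\mu\lambda_t/2)\|\Delta^t\|$ by~\eqref{EqnContract}.
By~\eqref{EqnFacts} and~\eqref{EqnDiam}, we have
$\E[Y\mid\Filt^t]=0$ and $\|Y\|^2\le K/2$. Hence
Lemma~\ref{LemSigma}(b) gives
\begin{equation}
\label{EqnStep}
v_{t+1}\le\Big(1-\frac{\mu\lambda_t}{2}\Big)^2v_t
+\frac K2\lambda_t^2 .
\end{equation}
Expanding the square and using $\mu^2v_t/4\le K/2$ yields the
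recursion~\eqref{EqnRec}. If $\lambda_t>1$, then~\eqref{EqnRec} holds
trivially, because its right side is at least
$(1-2\lambda_t)K/2+K\lambda_t^2\ge K/2$.

\subsubsection{Part (a): Almost Sure Consistency}

We finish as in Robbins and Siegmund~\cite{RS71}.
Summing~\eqref{EqnRec} shows that $\sum_t\lambda_tv_t<\infty$, so
$\liminf_t v_t=0$. For all large $t$ we have $\lambda_t\le1$, and then
\[
\E\big[\|\Delta^{t+1}\|^2\mid\Filt^t\big]
=\|Z\|^2+\lambda_t^2\,\E\big[\|Y\|^2\mid\Filt^t\big]
\le\|\Delta^t\|^2+K\lambda_t^2 .
\]
Thus $\|\Delta^t\|^2+K\sum_{s\ge t}\lambda_s^2$ is eventually a
nonnegative supermartingale, and so it converges almost
surely~\cite{Dur19}. By Fatou's lemma,
$\E[\lim_t\|\Delta^t\|^2]\le\liminf_tv_t=0$.

\subsubsection{Parts (b) and (c): Mean-squared Error and High
Probability Bounds}

By Lemma~\ref{LemSigma}(a), both mean bounds and the tail
bound~\eqref{EqnTail} follow once we show that $v_t\le b_t$.

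For part (b), put $C:=K\alpha^2/(\mu^2(\alpha-1))$. We prove
$v_t\le C/(t+1)$ by the usual induction (e.g.,~\cite{NJLS09}). Since
$\alpha^2\ge4(\alpha-1)$ and $\mu<2$, we have $C\ge K\ge v_0$. With
$n=t+2$, the recursion~\eqref{EqnRec} and the induction hypothesis give
\[
v_{t+1}\le\frac{n-\alpha}{n}\cdot\frac{C}{n-1}
+\frac{(\alpha-1)C}{n^2}
\le\frac{(n-\alpha)+(\alpha-1)}{n(n-1)}\,C=\frac Cn .
\]

For part (c), the recursion reads
$(t+1)v_{t+1}\le t\,v_t+K/(\mu^2(t+1))$. This telescopes to
\[
t\,v_t\le\frac K{\mu^2}\sum_{s=1}^t\frac1s
\le\frac K{\mu^2}\,(1+\log t),
\]
which completes the proof. \qed

\section{Discussion}

The error of SBP evolves by a contraction followed by a bounded,
centered perturbation. The quantity $\sigma^2$ responds to these two
operations just as a second moment does, but it also controls tails.
For this reason, a mean-square calculation is enough to prove the main
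theorem of~\cite{NW13}.

The proof uses SBP only through the facts~\eqref{EqnFacts} and the
diameter bound~\eqref{EqnDiam}. It therefore applies to any unbiased
sampling rule with values in $\Ball$, even if the samples on different
edges are dependent. It does rely on the Euclidean norm, in the
expansion of $\|Z+Y\|^2$, and on bounded noise. For other norms or for
multiplicative noise, the methods of~\cite{CMZ23,Cha26} remain the
appropriate ones.

\appendix

\section{Proof of Lemma~\ref{LemTree}}
\label{AppTree}

The map $F$ is smooth on the positive orthant, so we may define
$A(k,\ell):=\max_{m\in\Ball}|\partial F(k)/\partial m(\ell)|$. Since
$\Ball$ is convex, the mean value theorem gives
$|F(m)-F(m')|\preceq A|m-m'|$. By~\eqref{EqnBP}, the block $F_{uv}$
depends only on the messages $m_{wu}$ with $w\ne v$. A nonzero entry of
$A^r$ therefore requires a walk of $r+1$ edges that never backtracks.
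In a tree, such a walk is a path longer than the diameter, so $A^r=0$.

Consequently, the $r$-fold composition $F^{(r)}$ takes a single value
$\mstar$ on $\Ball$. This value is a fixed point, since
$F(\mstar)=F^{(r)}(F(m))=\mstar$ for any $m\in\Ball$. Every fixed point
lies in $\Ball$ and is fixed by $F^{(r)}$, so it equals $\mstar$. \qed

\section{On the Hypotheses of Theorem~\ref{ThmMain}}
\label{AppHyp}

Nothing in this appendix is used in the proofs above. On a graph with
one edge, the samples $\nu^t$ are i.i.d.\ and $F$ is constant, so
condition~\eqref{EqnContract} holds for every $\mu\in(0,2)$. This graph
supplies both of our examples.

\paragraph{Steps larger than one.} Choose potentials for which $\nu^1$
has positive variance, and apply~\eqref{EqnSBP} without truncating the
steps. At time $t=2$, the sample $\nu^1$ has coefficient
$\lambda_0(1-\lambda_1)$. Under either schedule, the mean-squared error
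is then at least of order $\mu^{-4}$ as $\mu\to0$. The claimed bounds,
here and in~\cite{NW13}, are $\mathcal{O}(\mu^{-2})$, so some
convention on large steps is necessary.

\paragraph{Part (c) needs a condition on $m^0$.} Take constant
potentials and $\mu=3/2$. Then $K=4$ and $\Delta^1=\Delta^0/3$. If both
initial messages are close to point masses, then $\|\Delta^1\|^2$ is
close to $(d-1)/9$. This exceeds $K/\mu^2=16/9$ once $d\ge18$.

\paragraph{Parts (a) and (b) from any starting point.} Let $m^0$ be any
vector with positive entries. The iterates stay in the convex hull of
$\Ball\cup\{m^0\}$. Assume that~\eqref{EqnContract} holds on this hull,
as it does under the global hypothesis of~\cite{NW13}. The hull is
bounded, so the proof of part (a) applies with a larger constant in
place of $K$.

We now prove~\eqref{EqnOldB}, with $C$ as in the proof of part (b). If
$\lambda_0\ge1$, then $m^1\in\Ball$, and that proof applies from
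$v_1\le K/2\le C/2$ onward. Otherwise every step is less than one.
Inequality~\eqref{EqnStep} then holds for all $t$, because $\nu^{t+1}$
and $F(m^t)$ still lie in $\Ball$. We claim that
\[
v_t\le\frac{3C}{2n}+\|\Delta^0\|^2\Big(\frac2n\Big)^\alpha,
\qquad n=t+2,
\]
which implies~\eqref{EqnOldB}. The claim is clear for $t=0$. Since
$(1-\frac{\alpha}{2n})^2\le\exp(-\frac\alpha n)
\le(\frac n{n+1})^\alpha\le\frac n{n+\alpha}$,
inequality~\eqref{EqnStep} and the claim at time $t$ give
\[
v_{t+1}\le\frac{3C}{2}
\Big[\frac1{n+\alpha}+\frac{\alpha-1}{3n^2}\Big]
+\|\Delta^0\|^2\Big(\frac2{n+1}\Big)^\alpha .
\]
The bracket is at most $1/(n+1)$, because $(n+1)(n+\alpha)\le3n^2$ for
$n\ge2$. This completes the induction.

\end{document}
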